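\documentclass[oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\newcommand{\HomC}{\Hom_{\delta,V}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\chW}{{}^{s}\!W}
\newcommand{\hw}{\hat{W}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\isoto}{\xrightarrow{\sim}}
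\newcommand{\limone}[1]{\varprojlim\nolimits^{1}_{#1}}
\newcommand{\dcart}{$\delta$-Cartier}

\title{The universal property of the sheared Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B.~Bhatt, A.~Mathew, and V.~Vologodsky characterized the sheared Witt vectors
of Drinfeld and Lau by a left adjoint property among derived $p$-complete
\dcart\ rings. We give a short and elementary proof of their theorem, for all
primes. It rests on an ideal, present in every \dcart\ ring, that depends only
on the quotient by Verschiebung. The same ideal yields a formula for the
sheared Witt vectors of rings with unbounded $p$-power torsion.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a direct proof of the main theorem of \cite{BMV}, which
describes the maps out of the ring $\chW(R)$ of sheared Witt vectors.

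These rings come from Dieudonn\'e theory. To classify $p$-divisible groups over
an Artinian local ring $R$ with perfect residue field, Zink \cite{Zink01}
replaced the $p$-typical Witt ring $W(R)$ by a subring that need not be complete
for the Verschiebung filtration. Lau \cite{Lau14} enlarged the class of base
rings and found the right Verschiebung at $p=2$. The general construction is
due to Drinfeld \cite{Dri25} and, independently for semiperfect rings, to Lau
\cite{Lau25}; Hoff and Lau \cite{HL26} apply it to $p$-divisible groups.

\begin{definition}[Drinfeld, Lau]
\label{def:sW}
Write $\hw(R)\subset W(R)$ for the ideal of Witt vectors whose components are
nilpotent and almost all zero. If $p$ is nilpotent in $R$ and $R_{\red}$ is
perfect, put
\[
\chW(R)=W(R)\times_{W(R)/\hw(R)}\varprojlim_F\bigl(W(R)/\hw(R)\bigr).
\]
If $R$ is $p$-complete with bounded $p$-power torsion and $(R/p)_{\red}$ is
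perfect, put $\chW(R)=\varprojlim_n\chW(R/p^n)$.
\end{definition}

\subsection{The left adjoint property}
The theorem is formulated in the following category.

\begin{definition}[Magidson \cite{Mag}, Drinfeld; cf.~{\cite[\S\S5.1--5.2]{BMV}}]
\label{def:cartier}
A \emph{\dcart\ ring} is a $\delta$-ring $A$, with Frobenius $F$, together with
an additive map $V\colon A\to A$ such that, with $\tp=FV(1)$,
\[
FV(a)=\tp\,a,\qquad aV(b)=V(F(a)b)\qquad(a,b\in A),
\]
and such that for all $a\in A$,
\begin{equation}
\label{eq:axiom}
\begin{aligned}
&\tp=p, && \delta(Va)=a-p^{p-2}V(a^p) &&\text{if }p>2,\\
&\tp^2=4,\quad\delta(\tp)=-1, && \delta(Va)=-a+V(\tp\,\delta(a)) &&\text{if }p=2.
\end{aligned}
\end{equation}
Morphisms are ring maps commuting with $\delta$ and $V$; they form the sets
$\HomC$. The image $VA$ is an ideal, and we write $\overline A=A/VA$.
\end{definition}

For $p=2$ these objects are the $\delta$-\~{C}artier rings of \cite{BMV}, and
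our $V$ is denoted there by $\tilde V$. We use one name because the argument is
the same for all primes. Accordingly, if $V_W$ is the classical Verschiebung of
$W(R)$, we put $V=V_W$ for $p>2$ and $V(x)=V_W([-1]x)$ for $p=2$. The operators
$\delta$ and $V$ of $W(R)$ induce those of $\chW(R)$.

\begin{theorem}[Bhatt--Mathew--Vologodsky {\cite[Th.~1.17 and \S5.3]{BMV}}]
\label{thm:main}
Let $p$ be any prime, and let $R$ be a $p$-complete ring with bounded $p$-power
torsion for which $(R/p)_{\red}$ is perfect. Then $\chW(R)$ is a derived
$p$-complete \dcart\ ring with $\chW(R)/V\isoto R$. For every derived
$p$-complete \dcart\ ring $A$, reduction modulo $V$ is a bijection
\[
\HomC(\chW(R),A)\isoto\Hom(R,\overline A).
\]
\end{theorem}

\subsection{An ideal that depends only on \texorpdfstring{$A/V$}{A/V}}
A ring map $R\to\overline A$ amounts to a morphism $\chW(R)\to W(\overline A)$,
and the problem is to lift this morphism along $A\to W(\overline A)$. In
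\cite{BMV} this is done by deformation theory. The kernel of
$A\to W(\overline A)$ is shown to be a taut square-zero ideal, and the cokernel
is made the target of a taut derivation by resolving $A$ by free objects. The
cotangent complex, with its Frobenius, enters the proof that $\chW(R)$ is rigid
for such extensions and derivations. A further theorem, which at $p=2$ uses the
structure of free \dcart\ rings, shows that the resulting $\delta$-map commutes
with $V$.

We replace all of these steps by the following statement, in which no
completeness is assumed.

\begin{theorem}[Cf.~Construction~\ref{cons:N} and Theorem~\ref{thm:invariance}]
\label{thm:N:intro}
Every \dcart\ ring $A$ has a smallest ideal $N(A)$ that is stable under
$\delta$ and $V$ and for which $A/(N(A)+VA)$ is a reduced $\FF_p$-algebra. A
morphism $A\to B$ that is bijective modulo $V$ induces a bijection
$N(A)\isoto N(B)$.
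\end{theorem}

The idea is to exhaust $N(A)$ one element at a time. Unless $\overline A$ is
already a reduced $\FF_p$-algebra, $A$ contains some $z\neq0$ with $F(z)=0$ and
$\delta(z)\in pzA$. Such an element generates the ideal $\bigoplus_iV^i(zA)$,
and $zA$ embeds in $\overline A$. Hence this ideal is the same in $A$ and in
$B$, and we may divide by it and repeat.

Theorem~\ref{thm:N:intro} moves the lifting problem to the quotients by $N$.
There $F$ commutes with $V$ and the source $\chW(R)/N(\chW(R))$ is perfect, so
the targets may be replaced by their inverse limits along $F$. These limits
agree, because $F=pV^{-1}$ on the kernel and cokernel of $A\to W(\overline A)$,
and both groups are derived $p$-complete.

For derived $p$-complete $R$ with unbounded $p$-power torsion, $\chW(R)$ is
defined in \cite[\S5.4]{BMV} by the universal property, and its existence is
obtained from the adjoint functor theorem. Our proof covers this case as well,
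and gives a formula.

\begin{theorem}[Cf.~Proposition~\ref{prop:T} and Theorem~\ref{thm:general}]
\label{thm:formula}
Let $R$ be a derived $p$-complete ring for which $(R/p)_{\red}$ is perfect, and
put $Q_R=W(R)/N(W(R))$. Then $W(R)\times_{Q_R}\varprojlim_FQ_R$ has all the
properties asserted for $\chW(R)$ in Theorem~\ref{thm:main}.
\end{theorem}

\begin{remark}[Sources of the ideas]
The reduction to a lifting problem along $A\to W(\overline A)$ is taken from
\cite{BMV}. The pullback in Theorem~\ref{thm:formula} is modeled on
Definition~\ref{def:sW} and on the $\delta$-nilperfection of
\cite[\S3.6]{BMV}. The closest precedent for Theorem~\ref{thm:N:intro} is the
unique lifting of (topologically) $\delta$-nilpotent elements through taut
square-zero extensions \cite[\S4.3]{BMV}. Injectivity of $V$ is proved in
\cite[\S\S5.1--5.2]{BMV}, and Lemma~\ref{lem:smallV} adapts those computations.
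For derived $p$-complete $A$, the vanishing of elements $z\in VA$ with
$\delta(z)=0$, and quotients by the $V^i(z)$ for $\delta(z)=0$, appear in
\cite[\S6.1]{BMV}. The series in Proposition~\ref{prop:T} is a variant of one
in \cite[\S3.2]{BMV}. The coordinates in Proposition~\ref{prop:comparison} are
a case of Zink's logarithmic coordinates for divided power ideals
\cite{Zink02}. Whatever we need from these sources is proved below.
\end{remark}

\subsection*{Notation and conventions}
Rings are commutative, and the zero ring counts as a reduced $\FF_p$-algebra.
Apart from the classical formulas for Witt vectors, we use only the following
standard facts.

In a $\delta$-ring $A$ (see \cite[\S2]{BS22}), with $F(x)=x^p+p\delta(x)$, one
has
\[
\delta(x+y)=\delta(x)+\delta(y)-\sum_{0<i<p}\tfrac1p\tbinom pi x^iy^{p-i},
\qquad
\delta(xy)=x^p\delta(y)+\delta(x)F(y).
\]
Also $F\delta=\delta F$ and $\delta(x^p)\in pA$, as one checks in the free
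$\delta$-ring on $x$, which is $p$-torsionfree. A $\delta$-ring is
\emph{perfect} if $F$ is bijective, and we put $A^{\perf}=\varprojlim_FA$.
\emph{Joyal's theorem} \cite{Joy85} says that $W(R)$ is naturally a
$\delta$-ring, with the usual $F$, and that every ring map from a $\delta$-ring
to $R$ lifts uniquely to a $\delta$-map into $W(R)$.

For an endomorphism $f$ of an abelian group $M$, the groups $\varprojlim_fM$
and $\limone fM$ are the kernel and cokernel of
$(x_i)\mapsto(x_i-f(x_{i+1}))$ on $\prod_{i\geq0}M$. The group $M$ is
\emph{derived $p$-complete} if both vanish for $f=p$. Since products are exact,
this property passes to kernels, cokernels, extensions, and inverse limits. It
holds for groups killed by a power of $p$. If it holds for a ring $R$, then it
holds for $W(R)=\varprojlim_nW_n(R)$.

\section{Preliminaries on \texorpdfstring{\dcart}{delta-Cartier} rings}

This section contains all of our computations with the identities
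\eqref{eq:axiom}. Its goal is Proposition~\ref{prop:reduced}, which tests
inside $A$ whether $\overline A$ is a reduced $\FF_p$-algebra.

\subsection{Basic identities and the Witt vectors}

Let $A$ be a \dcart\ ring. We have $F(\tp)=p$; for $p=2$ this is because
$F(\tp)=\tp^2+2\delta(\tp)$. The projection formula and \eqref{eq:axiom} thus
give
\begin{equation}
\label{eq:basic}
\tp\,x=px\quad(x\in VA),\qquad\qquad\delta(Va)\equiv\pm a\pmod{VA}.
\end{equation}
When $p=2$, we also have
\begin{equation}
\label{eq:two}
\tp=V(1)^2+2\delta(V(1))\equiv-2\pmod{VA}.
\end{equation}
A \emph{Cartier ideal} is an ideal stable under $\delta$ and $V$. The axioms
are equations, so they pass to limits and to quotients by Cartier ideals.

\begin{example}[Witt vectors]
For every ring $R$, the ring $W(R)$ is a \dcart\ ring with $W(R)/V=R$. Only
\eqref{eq:axiom} needs comment. Writing $R$ as a quotient of a polynomial ring,
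we may assume that $R$ and $W(R)$ are $p$-torsionfree. For $p>2$, divide the
identity $FV(a)-(Va)^p=pa-p^{p-1}V(a^p)$ by $p$. For $p=2$ we have
$\tp=2[-1]$, so $\tp^2=4$, $F(\tp)=2$, and $\delta(\tp)=-1$. Both $V(\tp)$ and
$2+\tp$ have ghost components $(0,4,4,\dots)$, so they are equal, and
\[
2\delta(Va)=\tp\,a-V\bigl(\tp\,(F(a)-2\delta(a))\bigr)
=\tp\,a-aV(\tp)+2V(\tp\,\delta(a))=-2a+2V(\tp\,\delta(a)).
\]
\end{example}

The next result is due to Magidson \cite{Mag} for $p>2$; for the axioms used
here at $p=2$, it is in \cite[\S5.2]{BMV}.

\begin{proposition}
\label{prop:adjunction}
For a \dcart\ ring $A$ and a ring $R$, reduction modulo $V$ is a bijection
$\HomC(A,W(R))\isoto\Hom(\overline A,R)$.
\end{proposition}
\begin{proof}
Let $f\colon A\to R$ be a ring map killing $VA$, and let $g\colon A\to W(R)$ be
the unique $\delta$-map lifting it. We must show that $gV=Vg$.

In the \dcart\ ring $A\times W(R)$, let $B$ be the subring generated by $\tp$
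and the graph of $g$. It is a $\delta$-subring, because $\delta(\tp)$ is an
integer. By the projection formula and \eqref{eq:axiom}, $B+VB$ is again a
$\delta$-subring. Consider the two $\delta$-maps $B+VB\to W(R)$ sending $(a,w)$
to $g(a)$ and to $w$. Their composites with $W(R)\to R$ agree on the graph of
$g$, agree on $\tp$ (use \eqref{eq:two} if $p=2$), and vanish on $VB$. By
Joyal's theorem the two maps are equal. Now evaluate them at $(Va,Vg(a))$.
\end{proof}

\subsection{Small elements}

\begin{definition}
An element $z$ of a \dcart\ ring $A$ is \emph{small} if $F(z)=0$ and
$\delta(z)\in pzA$.
\end{definition}

Morphisms preserve small elements. If $F(z)=0$, then $z\cdot VA=0$ by the
projection formula, and the $\delta$-ring identities give
\begin{equation}
\label{eq:kerF}
\delta(z+Va)=\delta(z)+\delta(Va),\qquad\delta(az)=a^p\delta(z)\qquad(a\in A).
\end{equation}
In particular, every multiple of a small element is small.

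\begin{example}
\label{ex:small}
Put $\eta=p-V(1)$. If $\tp=p$, then $F(\eta)=0$, and \eqref{eq:kerF} gives
$\delta(\eta)=\delta(p)-\delta(V(1))$. This equals $-p^{p-2}\eta$ for $p>2$
and $0$ for $p=2$. So $\eta$ is small whenever $\tp=p$.

For $p=2$, the element $\eta'=2-\tp$ is always small. Indeed $F(\eta')=0$, and
applying $\delta$ to $2=\eta'+\tp$ gives $\delta(\eta')=\tp\,\eta'=-2\eta'$.
\end{example}

\begin{lemma}
\label{lem:smallV}
If $Vb$ is small, then $b=0$. In particular, $V$ is injective, and $VA$
contains no nonzero small element.
\end{lemma}
\begin{proof}
Since $\delta(Vb)\in pV(b)A\subset VA$, we get $b\in VA$ from
\eqref{eq:basic}. Hence $pb=\tp\,b=FV(b)=0$, and therefore
$\delta(Vb)\in V(pb)A=0$. For $p>2$, this says $b=V(p^{p-2}b^p)=0$.

For $p=2$, it says $b=V(\tp\,\delta(b))$. Applying $\delta$ and using
\eqref{eq:two}, we find $\delta(b)\equiv-\tp\,\delta(b)\equiv2\delta(b)$ modulo
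$VA$. So $\delta(b)\in VA$, and $b=V(2\delta(b))$ by \eqref{eq:basic}. As
$0=\delta(b+b)=2\delta(b)-b^2$, this reads $b=V(b^2)$. Then
$b^2=V(\tp\,b^4)=0$, so $b=0$.
\end{proof}

\begin{lemma}
\label{lem:smallideal}
Let $z\in A$ be small, with image $\bar z\in\overline A$. Then
$zA\isoto\bar z\overline A$. The sum $\langle z\rangle=\sum_{i\geq0}V^i(zA)$ is
direct, and it is the smallest Cartier ideal containing $z$.
\end{lemma}
\begin{proof}
All elements of $zA$ are small, so $zA\cap VA=0$ by Lemma~\ref{lem:smallV}.
This gives the first claim and, since $V$ is injective, the directness of the
sum. By the projection formula $\langle z\rangle$ is an ideal, and it is stable
under $V$. The set of $x\in\langle z\rangle$ with
$\delta(x)\in\langle z\rangle$ contains $zA$, is closed under sums, and is
stable under $V$ by \eqref{eq:axiom}. So it is all of $\langle z\rangle$.
\end{proof}

\begin{definition}
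A \dcart\ ring $A$ is \emph{$V$-reduced} if $\overline A$ is a reduced
$\FF_p$-algebra.
\end{definition}

\begin{proposition}[Criterion for $V$-reducedness]
\label{prop:reduced}
A \dcart\ ring $A$ is $V$-reduced if and only if it has no nonzero small
element. In that case $FV=VF=p$ on $A$.
\end{proposition}
\begin{proof}
Suppose $A$ is $V$-reduced and $z$ is small. Then $z^p=-p\delta(z)$ vanishes in
$\overline A$, so $z\in VA$, and $z=0$ by Lemma~\ref{lem:smallV}.

Conversely, suppose that all small elements vanish. Example~\ref{ex:small}
shows first that $\tp=p$ and then that $V(1)=p$. Thus $FV=VF=p$, and
$\overline A$ is an $\FF_p$-algebra. For every $p$, the identity
\eqref{eq:axiom} now takes the form
\[
\delta(Vb)=b-p^{p-1}\bigl(b-V\delta(b)\bigr).
\]
So $\delta(Vb)\equiv b\pmod{pA}$. Moreover $\delta(Vb)=b$ if $F(b)=0$, since
then $p=VF$ kills both $b$ and $\delta(b)$.

Let $x\in A$ satisfy $x^p=Vb$; we must show that $x\in VA$. Modulo $pA$ we have
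$b\equiv\delta(x^p)\equiv0$, and so $F(x)\equiv x^p=Vb\equiv0$. Write
$F(x)=py$ and put $z=x-Vy$. Then $F$ kills $z$, and hence also $\delta(z)$. By
\eqref{eq:kerF} and the previous paragraph,
\[
F\bigl(z-V\delta(z)\bigr)=-p\delta(z)=0,\qquad
\delta\bigl(z-V\delta(z)\bigr)=\delta(z)-\delta(z)=0.
\]
Thus $z-V\delta(z)$ is small, hence zero, and $x=V(y+\delta(z))$.
\end{proof}

\section{The ideal \texorpdfstring{$N(A)$}{N(A)}}

Here we prove Theorem~\ref{thm:N:intro} and derive from it a lifting property
for morphisms of \dcart\ rings.

\subsection{Definition and invariance}

\begin{construction}[The $V$-reduced quotient]
\label{cons:N}
For a \dcart\ ring $A$, let $N(A)$ be the intersection of all Cartier ideals
with $V$-reduced quotient, and put $Q(A)=A/N(A)$. We record three properties,
using Proposition~\ref{prop:reduced}.
\begin{enumerate}
\item $Q(A)$ is $V$-reduced, since a small element of $Q(A)$ vanishes in each
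$V$-reduced quotient of $A$. In particular, $N(A)$ contains every small element
of $A$.
\item A morphism from $A$ to a $V$-reduced \dcart\ ring factors through $Q(A)$,
since its image has no nonzero small element. Hence $N$ and $Q$ are functors.
\item If $\mathfrak a\subset N(A)$ is a Cartier ideal, then
$N(A/\mathfrak a)=N(A)/\mathfrak a$, by definition.
\end{enumerate}
\end{construction}

\begin{definition}
A morphism $u\colon A\to B$ of \dcart\ rings is a \emph{$V$-equivalence} if it
induces an isomorphism $\overline A\isoto\overline B$.
\end{definition}

\begin{theorem}[Invariance of $N$]
\label{thm:invariance}
A $V$-equivalence $u\colon A\to B$ induces a bijection $N(A)\isoto N(B)$.
Consequently,
\[
A\isoto B\times_{Q(B)}Q(A),\qquad\ker u\isoto\ker Q(u),\qquad
\coker u\isoto\coker Q(u),
\]
where cokernels are taken in abelian groups.
\end{theorem}
\begin{proof}
Consider the Cartier ideals $\mathfrak a\subset N(A)$ that $u$ maps bijectively
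onto a Cartier ideal of $B$. The zero ideal is one, and so is the union of a
chain of such ideals. By Zorn's lemma we may choose $\mathfrak a$ maximal. The
induced morphism $u'\colon A/\mathfrak a\to B/u(\mathfrak a)$ is again a
$V$-equivalence.

Let $z\in A/\mathfrak a$ be small. Then
$\langle z\rangle\subset N(A)/\mathfrak a$, and Lemma~\ref{lem:smallideal}
shows that $u'$ maps $\langle z\rangle$ bijectively onto
$\langle u'(z)\rangle$. Hence $u$ maps the preimage of $\langle z\rangle$ in
$A$ bijectively onto the preimage of $\langle u'(z)\rangle$ in $B$. By
maximality, $z=0$.

So $A/\mathfrak a$ is $V$-reduced by Proposition~\ref{prop:reduced}, and then
so is $B/u(\mathfrak a)$, which has the same quotient by $V$. It follows that
$\mathfrak a=N(A)$ and $N(B)\subset u(N(A))$. The opposite inclusion holds by
functoriality. The remaining assertions follow by comparing the exact sequence
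$0\to N(A)\to A\to Q(A)\to0$ with the one for $B$.
\end{proof}

\subsection{Lifting along \texorpdfstring{$V$}{V}-equivalences}

\begin{lemma}
\label{lem:kercoker}
On the kernel and on the cokernel of a $V$-equivalence, $V$ is bijective and
$F=pV^{-1}$.
\end{lemma}
\begin{proof}
Since $V$ is injective on source and target, the first claim is the snake
lemma. The second follows, because $FV=p$ on the image of $V$ by
\eqref{eq:basic}.
\end{proof}

If $D$ is $V$-reduced, then $F$ commutes with both $\delta$ and $V$, so it is
an endomorphism of the \dcart\ ring $D$. Thus $D^{\perf}$ is a \dcart\ ring.

\begin{proposition}
\label{prop:lifting}
Let $S$ be a \dcart\ ring such that $Q(S)$ is perfect, and let $u\colon A\to B$
be a $V$-equivalence of derived $p$-complete \dcart\ rings. Then
$\HomC(S,A)\isoto\HomC(S,B)$.
\end{proposition}
\begin{proof}
By the pullback formula of Theorem~\ref{thm:invariance}, it suffices to prove
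that $\HomC(S,Q(A))\to\HomC(S,Q(B))$ is bijective. Since $F$ is an automorphism
of $Q(S)$, we have for every $V$-reduced $D$
\[
\HomC(S,D)=\HomC(Q(S),D)=\HomC(Q(S),D^{\perf}).
\]
So it is enough to show that $Q(A)^{\perf}\isoto Q(B)^{\perf}$.

Let $M$ be the kernel or the cokernel of $Q(u)$. By
Theorem~\ref{thm:invariance} it is also the kernel or the cokernel of $u$.
Hence $M$ is derived $p$-complete, and $F=pV^{-1}$ on $M$ by
Lemma~\ref{lem:kercoker}. Applying $V^{-i}$ to the $i$th term identifies the
tower $(M,F)$ with the tower $(M,p)$, so $\varprojlim_FM=\limone FM=0$. If $E$
is the image of $Q(u)$, it follows that
$Q(A)^{\perf}\isoto E^{\perf}\isoto Q(B)^{\perf}$.
\end{proof}

\section{Application to \texorpdfstring{$\chW$}{sW}}

It remains to see that $\chW(R)$ can serve as $S$ in
Proposition~\ref{prop:lifting}. We first construct a ring $T(R)$ that can, and
then identify it with the ring of Definition~\ref{def:sW}.

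\subsection{The functor \texorpdfstring{$T$}{T}}

\begin{definition}
For any ring $R$, put $N_R=N(W(R))$ and $Q_R=W(R)/N_R$, and define the \dcart\
ring
\[
T(R)=W(R)\times_{Q_R}Q_R^{\perf}.
\]
\end{definition}

\begin{proposition}
\label{prop:T}
Let $R$ be a ring such that $k=(R/p)_{\red}$ is perfect.
\begin{enumerate}
\item The projection $T(R)\to W(R)$ is a $V$-equivalence, so $T(R)/V\isoto R$.
\item $Q(T(R))=Q_R^{\perf}$. In particular, $Q(T(R))$ is perfect.
\item If $R$ is derived $p$-complete, then so is $T(R)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Since $W(k)$ is $V$-reduced, $W(R)\to W(k)$ factors through a surjection
$Q_R\to W(k)$. This is a $V$-equivalence, because $Q_R/V$ is a reduced quotient
of $R/p$ that maps onto $k$. Its kernel is $M=W(\mathfrak n)/N_R$, where
$\mathfrak n=\ker(R\to k)$, and $VM=M$ by Lemma~\ref{lem:kercoker}.

We claim that $\limone FM=0$. As $VM=M$, any sequence in $M$ can be represented
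by elements $y_j\in V^{2j}W(\mathfrak n)$, $j\geq0$. The map $F$ carries
$V^{n+1}W(R)$ into $V^nW(R)$. Hence the series
$x_i=\sum_{j\geq i}F^{j-i}(y_j)$ converge $V$-adically in $W(\mathfrak n)$ and
satisfy $x_i-F(x_{i+1})=y_i$. This proves the claim.

Therefore $Q_R^{\perf}$ surjects onto $W(k)^{\perf}=W(k)$, and so onto $k$. If
$(q_i)\in Q_R^{\perf}$ maps to zero in $k$, then so does every $q_i$, because
$k$ is reduced. Thus $q_i=Vq_i'$, and $F(q'_{i+1})=q'_i$ since $V$ is injective
and commutes with $F$. This shows that $Q_R^{\perf}\to Q_R$ is a
$V$-equivalence. Finally, the sequence
\[
0\to N_R\to T(R)\to Q_R^{\perf}\to0\qquad\text{maps to}\qquad
0\to N_R\to W(R)\to Q_R\to0.
\]
Both stay exact on taking cokernels of $V$, as $V$ is injective. The five lemma
gives (1).

(2) We have just seen that $Q_R^{\perf}$ is $V$-reduced, so $N(T(R))$ lies in
the copy of $N_R$ inside $T(R)$. By (1) and Theorem~\ref{thm:invariance}, it is
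all of this copy.

(3) The group $T(R)$ is the inverse limit of the groups
$T_n=W(R)\times_{Q_R,F^n}Q_R$. The kernel and cokernel of $T_n\to W(R)$ are
those of $F^n\colon Q_R\to Q_R$, so they are killed by $p^n=V^nF^n=F^nV^n$.
Hence each $T_n$ is derived $p$-complete, and so is their limit.
\end{proof}

\subsection{Comparison with \texorpdfstring{$\chW$}{sW}}

\begin{proposition}
\label{prop:nilpotent}
If $p$ is nilpotent in $R$, then $N_R=\hw(R)$. If moreover $R_{\red}$ is
perfect, then $T(R)=\chW(R)$.
\end{proposition}
\begin{proof}
We recall why $\hw(R)$ is a Cartier ideal. Give the $i$th Witt component weight
$p^i$. Then $x\in\hw(R)$ exactly when all monomials of large enough weight in
the components of $x$ vanish. Scaling by Teichm\"uller elements shows that the
$n$th component of $x+y$ is homogeneous of weight $p^n$ in $(x,y)$, that of
$wx$ has weight $p^n$ in $x$, and that of $\delta(x)$ has weight $p^{n+1}$ in
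$x$. So $\hw(R)$ is a $\delta$-ideal, and it is visibly stable under $V$.

The quotient $W(R)/\hw(R)$ reduces modulo $V$ to the $\FF_p$-algebra
$R_{\red}$, so $N_R\subset\hw(R)$. For the converse, it suffices to show that
$[x]\in N_R$ for every nilpotent $x\in R$. If $[x^p]\in N_R$, then the image of
$[x]$ in $Q_R$ is killed by $F$ and $\delta$, so it is small and hence zero.
Since $x^{p^n}=0$ for some $n$, descending induction finishes the proof.
\end{proof}

In particular, $F$ and $V$ commute on $W(R)/\hw(R)$, so the operators $\delta$
and $V$ do make the rings of Definition~\ref{def:sW} into \dcart\ rings. The
next proof is the only one that uses bounded torsion.

\begin{proposition}
\label{prop:comparison}
Let $R$ be a $p$-complete ring with bounded $p$-power torsion for which
$(R/p)_{\red}$ is perfect. Then the natural morphism
$T(R)\to\varprojlim_nT(R/p^n)=\chW(R)$ is an isomorphism.
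\end{proposition}
\begin{proof}
Put $Q'=\varprojlim_nQ_{R/p^n}$. Since limits commute with each other,
$\chW(R)=W(R)\times_{Q'}(Q')^{\perf}$. The groups $N_{R/p^n}=\hw(R/p^n)$ have
surjective transition maps, so $W(R)\to Q'$ is onto. We obtain an exact
sequence
\[
0\to K\to Q_R\to Q'\to0,\qquad K=\bigcap_nK_n,\quad
K_n=\ker(Q_R\to Q_{R/p^n}).
\]
It suffices to show that $F$ is bijective on $K$. Indeed,
$Q_R^{\perf}\to(Q')^{\perf}$ is then onto with kernel
$\varprojlim_FK\isoto K$. So $Q_R^{\perf}=Q_R\times_{Q'}(Q')^{\perf}$, and we
can pull back along $W(R)\to Q_R$.

We compute $K_n$ for $n\geq2$. Put $\zeta_n=p^{n-1}(p-V(1))$ if $p>2$, and
$\zeta_n=2^{n-2}(2-\tp)$ if $p=2$. By Example~\ref{ex:small} and
\eqref{eq:two}, $\zeta_n\in W(R)$ is a small element lifting $p^n\in R$. Its
image in $W(R/p^n)$ vanishes by Lemma~\ref{lem:smallV}. Thus we have a
$V$-equivalence $W(R)/\langle\zeta_n\rangle\to W(R/p^n)$. Since
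$\langle\zeta_n\rangle\subset N_R$, Theorem~\ref{thm:invariance} identifies its
kernel $W(p^nR)/\langle\zeta_n\rangle$ with $K_n$.

Let $\lambda\colon p^2R\to\zeta_2W(R)$ be the inverse of the additive bijection
in Lemma~\ref{lem:smallideal}. It carries $p^nR$ onto
$\zeta_nW(R)\subset W(p^nR)$. By successive approximation, the additive map
$(a_i)\mapsto\sum_iV^i\lambda(a_i)$ is a bijection
$\prod_{i\geq0}p^nR\to W(p^nR)$, and it carries the direct sum onto
$\langle\zeta_n\rangle$. Hence, compatibly as $n$ varies,
\[
K_n\simeq\Bigl(\prod_{i\geq0}p^nR\Bigr)\Big/\Bigl(\bigoplus_{i\geq0}p^nR\Bigr).
\]
It follows that $K_{n+1}=pK_n$. Choose $c\geq2$ such that $p^cR$ is
$p$-torsionfree. Then $K_c$ is $p$-torsionfree too, so $p$ is bijective on
$K=\bigcap_mp^mK_c$. As $K$ is stable under $F$ and $V$, and $FV=VF=p$ on
$Q_R$, we conclude that $F$ is bijective on $K$.
\end{proof}

\subsection{The universal property}

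\begin{theorem}
\label{thm:general}
Let $R$ be any ring for which $(R/p)_{\red}$ is perfect. For every derived
$p$-complete \dcart\ ring $A$, reduction modulo $V$ is a bijection
\[
\HomC(T(R),A)\isoto\Hom(R,\overline A).
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:adjunction}, the identity of $\overline A$ lifts to a
$V$-equivalence $A\to W(\overline A)$. The group $\overline A=\coker(V)$ is
derived $p$-complete, and hence so is $W(\overline A)$. By
Proposition~\ref{prop:T}, the ring $Q(T(R))$ is perfect and $T(R)/V=R$.
Propositions~\ref{prop:lifting} and~\ref{prop:adjunction} now give
\[
\HomC(T(R),A)\isoto\HomC(T(R),W(\overline A))\isoto\Hom(R,\overline A).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:formula}]
Theorem~\ref{thm:formula} is the combination of Proposition~\ref{prop:T} and
Theorem~\ref{thm:general}. When $R$ has bounded $p$-power torsion,
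Proposition~\ref{prop:comparison} identifies $T(R)$ with $\chW(R)$ as a \dcart\
ring over $W(R)$, and Theorem~\ref{thm:main} follows.
\end{proof}

\end{document}
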